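\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{{\rm i}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Almost global existence for hinged suspension bridges]
{Almost global existence and torsional stability for a quasilinear model of hinged suspension bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}
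\keywords{Quasilinear beam-wave equations, almost global existence, Birkhoff normal form, modified energy, suspension bridges}

\begin{abstract}
We study the quasilinear beam-wave system introduced by Arioli and Gazzola for suspension bridges with deformable cables. We keep its variable coefficients, its nonlocal terms and its hinged boundary conditions. For almost every value of the physical parameters and for every $r$, we prove that sufficiently smooth solutions of size $\e$ exist and remain of size $\e$ up to time $\e^{-r}$. During this time they are quasi-periodic up to an error $\e^r$, and longitudinal oscillations do not amplify torsional ones. On some hypersurfaces of parameters, instead, the torsional energy grows by a fixed factor in time $O(\e^{-1})$. No parity condition is assumed. The proof combines a normal form in the energy space with a modified energy for the time derivatives of the solution.
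\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the long time dynamics of the system
\begin{equation}\label{sys}
\begin{cases}
\rho\, y_{tt}+b\,y_{xxxx}=\pa_xF_1-F_0\,f,\\
\mu\,\theta_{tt}=(a\,\theta_x)_x+\kappa\la f,\theta\ra(w\,y_x)_x
-\kappa\big(\la f,\theta\ra+\la w,y_x\theta_x\ra\big)f,
\end{cases}
\qquad x\in(-1,1),
\end{equation}
under the hinged boundary conditions
\begin{equation}\label{bc}
y=y_{xx}=\theta=0\qquad\text{at }x=\pm1 .
\end{equation}
Here $\la f,g\ra=\int_{-1}^1fg\,dx$ and
\begin{align*}
a&=a_0+q\,y_x+\kappa\la f,y\ra w,\qquad
F_0=\kappa\la f,y\ra+\tfrac\kappa2\la w,y_x^2+\theta_x^2\ra,\\
F_1&=h\xi^{-2}y_x+\tfrac q2(y_x^2+\theta_x^2)
+\kappa w\big(\la f,y\ra y_x+\la f,\theta\ra\theta_x\big).
\end{align*}
The coefficients are determined by six parameters $p=(b,k,h,\kappa,\sigma,m)\in(0,\infty)^6$. The slope $\varsigma(x)$ of the cables at rest solves $\varsigma'=\sigma\rho$, $\varsigma(0)=0$, and
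\[
\begin{gathered}
\xi=\sqrt{1+\varsigma^2},\qquad \rho=1+2m\xi,\qquad \mu=\tfrac13+2m\xi,\\
a_0=k+h\xi^{-2},\qquad q=3h\varsigma\xi^{-4},\qquad w=\xi^{-3},\qquad f=\varsigma'\xi^{-3}.
\end{gathered}
\]

Up to a rescaling (see Section \ref{sec:model}), \eqref{sys}--\eqref{bc} is exactly the model of Arioli and Gazzola \cite{AG} for an isolated suspension bridge with deformable cables. The unknown $y$ is the vertical, or \emph{longitudinal}, displacement of the midline of the deck, and $\theta$ is the \emph{torsional} angle of its cross sections. The system is quasilinear, because the speed of the torsional waves depends on the solution.

The model was designed to explain how longitudinal oscillations turn into torsional ones. The explanation proposed in \cite{AG} is that small oscillations are stable and that stability is lost at larger energies. For the PDE, even the first statement is delicate: there is no damping and no dispersive decay, and the conserved energy is too weak to prevent a loss of regularity. We prove this statement over arbitrarily long polynomial times, for almost every bridge.

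\subsection{Main result: almost global existence}
Let $U=(y,\theta)$, $\cV=(H^2\cap H^1_0)\times H^1_0$ and $\cH=L^2\times L^2$, with
\[
\|U\|_\cH^2=\int\rho y^2+\mu\theta^2,\qquad
\|U\|_\cV^2=\int\big(b\,y_{xx}^2+h\xi^{-2}y_x^2+a_0\theta_x^2\big)
+\kappa\la f,y\ra^2+\kappa\la f,\theta\ra^2 .
\]
We measure regularity through time derivatives:
\[
|U(t)|_s:=\sum_{j=0}^s\|\pa_t^jU(t)\|_\cV+\|\pa_t^{s+1}U(t)\|_\cH .
\]
An initial datum $(U_0,U_1)$ is \emph{compatible of order $s$} if the derivatives $U_j=\pa_t^jU(0)$, computed from the equation (see \eqref{jets}), belong to $\cV$ for $j\le s$ and to $\cH$ for $j=s+1$. A \emph{solution of order $s$} is a solution for which $|U(t)|_s$ is locally essentially bounded.

Let $\cL$ be the self-adjoint operator on $\cH$ with quadratic form $\|\cdot\|_\cV^2$. It acts separately on $y$ and $\theta$. We denote its eigenvalues by $\omega_\alpha^2$ and its orthonormal eigenfunctions by $e_\alpha$, where $\alpha\in\mathcal A=\{y,\theta\}\times\{1,2,\dots\}$ and each of the two sequences of eigenvalues is nondecreasing. The modal energies and the torsional energy are
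\[
E_\alpha=\tfrac12(U_t,e_\alpha)_\cH^2+\tfrac12\omega_\alpha^2(U,e_\alpha)_\cH^2,
\qquad E_{\rm tor}=\sum_{j\ge1}E_{\theta,j}.
\]

\begin{theorem}[\bf Almost global existence and torsional stability]\label{main}
For almost every $p\in(0,\infty)^6$ and all integers $r,n\ge1$ there exist $s\in\N$ and $\e_0,C>0$ with the following property. If the initial datum is compatible of order $s$ and $|U(0)|_s\le\e\le\e_0$, then \eqref{sys}--\eqref{bc} has a unique solution of order $s$ on $[-\e^{-r},\e^{-r}]$, and on this interval:
\begin{itemize}
\item[(i)] $|U(t)|_n\le C\e$;
\item[(ii)] $\sum_{\alpha\in\mathcal A}|E_\alpha(t)-E_\alpha(0)|\le\e^{5/2}$;
\item[(iii)] $\big|E_{\rm tor}(t)^{1/2}-E_{\rm tor}(0)^{1/2}\big|\le\e^{1/2}E_{\rm tor}(0)^{1/2}+\e^r$;
\item[(iv)] $|U(t)-U_*(t)|_0\le\e^r$ for some $\cV$-valued quasi-periodic function $U_*$.
\end{itemize}
\end{theorem}

Some parameters must be excluded.

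\begin{proposition}[\bf Resonant bridges]\label{resonant}
There is an analytic hypersurface in $(0,\infty)^6$ on which the following holds. For every $s\ge1$ there are $c,C>0$ such that, for all small $\e$, some solution of order $s$ satisfies
\[
|U(0)|_s\le C\e,\qquad E_{\rm tor}(0)\ge c\,\e^2,\qquad E_{\rm tor}(c/\e)\ge(1+c)E_{\rm tor}(0).
\]
\end{proposition}

We add a few comments.

\medskip\noindent\textbf{Torsional stability.}
Item (iii) is relative to the size of the initial torsion. A torsional perturbation much smaller than the longitudinal motion is not amplified, as long as it is above the floor $\e^r$.

\medskip\noindent\textbf{Initial data and regularity.}
The compatibility conditions are necessary for the existence of a regular solution. The theorem covers all small $U_0,U_1\in H^{2s+2}\times H^{2s+2}$ which satisfy them, and Remark \ref{data} parametrizes these data. By Lemma \ref{elliptic}, item (i) bounds $(y,\theta)$ in $H^{n+2}\times H^{n+1}$. There is a loss of derivatives: $s$ depends on $p,r,n$ and is much larger than $n$.

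\medskip\noindent\textbf{Boundary conditions.}
The nonlinearity does not preserve the odd extension across the endpoints, so the problem cannot be moved to the torus. Products of eigenfunctions violate the compatibility conditions, and their expansions in eigenfunctions decay at a fixed polynomial rate. For this reason we never use high order norms defined by powers of $\cL$.

\medskip\noindent\textbf{The parameters.}
We use only the physical constants of the bridge, and add no mass term or potential. The theorem does not decide whether a prescribed value of $p$ is exceptional.

\medskip\noindent\textbf{The method.}
We put the Hamiltonian in normal form in the energy space, keeping all the terms which exchange energy between two high modes. This shows that the solution stays very close to a quasi-periodic motion, as long as one higher norm grows at most polynomially. We then use the quasi-periodic motion to construct weights along the torsional characteristics, reflected at the endpoints. The weights yield a modified energy, which gives the polynomial bound. The two estimates close in a bootstrap.

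\subsection{The model and earlier work}\label{sec:model}
In \cite{AG} the deck has length $L$, half-width $\ell$, linear density $M$, flexural rigidity $EI$ and torsional rigidity $GK$. The cables have linear density $m_c$, length $L_c$, horizontal tension $H_0$ and axial rigidity $AE$. Map the span onto $(-1,1)$, and measure $y$ and $\ell\theta$ in units of $L/2$. The equations of \cite[Section 2.3]{AG} become \eqref{sys}, with
\[
b=\frac{16EI}{ML^4},\quad k=\frac{4GK}{M\ell^2L^2},\quad h=\frac{8H_0}{ML^2},\quad
\kappa=\frac{4AE}{MLL_c},\quad\sigma=\frac{gML}{4H_0},\quad m=\frac{m_c}M,
\]
where $g$ is gravity. For fixed $g,M,\ell$, the map $(EI,GK,H_0,AE,L,m_c)\mapsto p$ is a diffeomorphism of $(0,\infty)^6$. Hence ``almost every $p$'' means almost every choice of these constants.

Arioli and Gazzola prove linear stability at small energy for a two-mode truncation of the torsional equation, and compute thresholds of instability numerically. Finite dimensional reductions of semilinear models are studied in \cite{BeG,BFeG}. The starting point of the present paper is the work of Feola, Giuliani, Iandoli and Massetti \cite{FGIM}. They prove local well posedness for a class of quasilinear beam-wave systems on the torus. They reach hinged conditions under a parity assumption which, as they point out, the model of \cite{AG} does not satisfy. Theorem \ref{main} cannot hold for their whole class. Indeed that class contains $\theta_{tt}=(1+\theta_x)\theta_{xx}$, whose periodic solutions break down in time $O(\e^{-1})$, see \cite{KM}.

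Almost global existence on compact domains goes back to Bambusi \cite{Ba} and Bambusi--Gr\'ebert \cite{BaG} for semilinear equations. For quasilinear equations it is known on the circle, or on an interval by reflection, see for instance \cite{De,BD,FI,BMM}. We are not aware of an earlier result of this type for a quasilinear problem on a bounded domain whose boundary cannot be removed by symmetry.

Several ingredients of the proof have a history. Energy estimates for time derivatives are classical in mixed problems \cite{K2}. Normal forms in the energy space are due to Bernier--Gr\'ebert \cite{BG}, and a logarithmic loss from a frequency truncation appears for instance in \cite{BGR}. The conservation of the total action of high modes goes back to \cite{BGG}. The non-resonance condition is of the weak type of \cite{DS}. That such a condition suffices, at the price of a loss of derivatives, was shown for semilinear equations without boundary in \cite{BFG,BBGI}. The weights of Section \ref{sec:energy} play the role of the straightening of the principal part in \cite{BBM}.

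\section{Functional setting and local well posedness}

We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on $p$ and on the regularity indices but not on $\e$. The cubic part of the potential energy is
\[
P(U)=\int\Big(\frac q6y_x^3+\frac q2y_x\theta_x^2\Big)
+\frac\kappa2\la f,y\ra\la w,y_x^2+\theta_x^2\ra+\kappa\la f,\theta\ra\la w,y_x\theta_x\ra .
\]
Write $P(U)=\frac16\cT(U,U,U)$ with $\cT$ symmetric and trilinear. Since $H^2\subset W^{1,\infty}$, the form $\cT$ is \emph{bounded on $\cV$}. Problem \eqref{sys}--\eqref{bc} reads
\begin{equation}\label{abs}
U_{tt}+\cL U+\tfrac12\cT(U,U,\cdot)=0\quad\text{in }\cV',
\end{equation}
and the initial derivatives are defined by
\begin{equation}\label{jets}
U_{j+2}=-\cL U_j-\frac12\sum_{i=0}^j\binom ji\cT(U_i,U_{j-i},\cdot),\qquad 0\le j\le s-1 .
\end{equation}

\begin{remark}\label{data}
Given a small $(U_s,U_{s+1})\in\cV\times\cH$, the inverse function theorem solves \eqref{jets} uniquely for small $U_0,\dots,U_{s-1}\in\cV$. So the small compatible data are parametrized by a neighbourhood of the origin in $\cV\times\cH$. In particular, if $U^{\rm lin}$ solves the linear equation and involves finitely many modes, there are compatible data with $U_j=\e\,\pa_t^jU^{\rm lin}(0)+O(\e^2)$ for $j\le s+1$.
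\end{remark}

For $j\ge1$ the function $W=\pa_t^jU$ solves $W_{tt}+\cL W+\cT(U,W,\cdot)+\Gamma_j=0$, where $\Gamma_j=\frac12\sum_{0<i<j}\binom ji\cT(\pa_t^iU,\pa_t^{j-i}U,\cdot)$. We set
\[
\cE_0=\tfrac12\|U_t\|_\cH^2+\tfrac12\|U\|_\cV^2+P(U),\qquad
\cE_j=\tfrac12\|W_t\|_\cH^2+\tfrac12\|W\|_\cV^2+\tfrac12\cT(U,W,W)+\Gamma_j(W).
\]
For regular solutions, $\cE_0$ is conserved and
\begin{equation}\label{dE}
\frac d{dt}\cE_j=\tfrac12\cT(U_t,W,W)+\sum_{0<i<j}\binom ji\cT(\pa_t^{i+1}U,\pa_t^{j-i}U,W).
\end{equation}

\begin{proposition}[\bf Local theory]\label{lwp}
There is $\eta_0>0$ such that the following holds for every $s\ge1$. A datum which is compatible of order $s$, with $|U(0)|_0\le\eta_0$, generates a unique local solution of order $s$. It satisfies $|U(t)|_0\lesssim|U(0)|_0$, and it extends as a solution of order $s$ as long as $|U(t)|_1$ remains bounded. If $|U(0)|_s\le\e$ and $\e$ is small, then $|U(t)|_s\lesssim\e$ for $|t|\le c_s/\e$.
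\end{proposition}

\begin{proof}
\emph{A priori bounds.} The conservation of $\cE_0$ gives the bound on $|U|_0$. Then $\cE_0+\cE_1\asymp|U|_1^2$ and $|\dot\cE_1|\lesssim|U|_1^3$, which bounds $|U|_1$ for $|t|\le c/|U(0)|_1$. For $j\ge2$ we have
\[
|\Gamma_j(W)|\lesssim|U|_{j-1}^2|U|_j,\qquad|\dot\cE_j|\lesssim|U|_{j-1}|U|_j^2 .
\]
Gronwall's lemma bounds $|U|_2,\dots,|U|_s$ in turn, on the same interval. If $|U|_s$ is small, $\sum_{j\le s}\cE_j\asymp|U|_s^2$ has derivative $O(|U|_s^3)$, which gives the last assertion.

\emph{Existence.} Let $\Pi_N$ project on the modes with $\omega_\alpha\le N$. Let $U^N$ solve the projection of \eqref{abs}, with datum $\Pi_N(U_0,U_1)$ and right hand side
\[
g^N(t)=\frac12\sum_{j<s}\frac{t^j}{j!}\sum_{i\le j}\binom ji
\Pi_N\big[\cT(\Pi_NU_i,\Pi_NU_{j-i},\cdot)-\cT(U_i,U_{j-i},\cdot)\big].
\]
This choice gives $\pa_t^jU^N(0)=\Pi_NU_j$ for $j\le s+1$. Moreover $g^N\to0$ in $\cV'$, locally uniformly and with all its time derivatives. After subtracting $(\pa_t^jg^N)(\pa_t^jU^N)$ from $\cE_j$, the a priori bounds hold for $U^N$ up to errors $o(1)$.

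Along a subsequence, $U^N(t)\to U(t)$ weakly in $\cV$ and strongly in $\cH$, for every $t$. Put $D=U^N-\Pi_NU$. Since the $\cV$ norms are small,
\[
\tfrac12\|D\|_\cV^2\le\|D\|_\cV^2+\tfrac12\cT(U^N+\Pi_NU,D,D)
=\big(g^N-U^N_{tt}-\cL\Pi_NU-\tfrac12\cT(\Pi_NU,\Pi_NU,\cdot)\big)(D).
\]
The right hand side tends to zero, because $U^N_{tt}$ is bounded in $\cH$ and the other terms converge strongly in $\cV'$. So the convergence is strong in $\cV$, and $U$ solves \eqref{abs}.

\emph{Uniqueness and continuation.} The difference $D$ of two solutions with mean $\bar U$ satisfies $\frac d{dt}\big(\|D_t\|_\cH^2+\|D\|_\cV^2+\cT(\bar U,D,D)\big)=\cT(\bar U_t,D,D)$, so $D=0$. A solution of order $s$ is compatible of order $s$ at almost every time, and the lifespan above depends only on $|U|_1$. After decreasing $\eta_0$, this gives the continuation criterion.
\end{proof}

\begin{lemma}\label{elliptic}
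Let $U$ be a solution of order $n$ with $|U|_0$ small and $|U|_n\le A$. Then
\[
\|\pa_t^jy\|_{H^{n+2-j}}+\|\pa_t^j\theta\|_{H^{n+1-j}}\le C(A)\,|U|_n,\qquad0\le j\le n .
\]
\end{lemma}

\begin{proof}
We show by induction on $d$ that $\pa_t^jU$ is bounded in $H^{d+1}\times H^d$ for $j\le n+1-d$. The case $d=1$ is the definition of $|U|_n$. Assume the claim up to $d$, and let $j\le n-d$. Then $\pa_t^{j+2}U\in H^{d-1}$, and $\pa_t^ia$ lies in the algebra $H^d$ for $i\le j$. Also $a\ge k/2$. The second equation in \eqref{sys}, differentiated $j$ times, gives $(a\,\pa_t^j\theta_x)_x\in H^{d-1}$ by induction on $j$. Hence $\pa_t^j\theta\in H^{d+1}$. The first equation then gives $\pa_t^jy\in H^{d+2}$.
\end{proof}

We shall often use the Landau--Kolmogorov inequality. For a function $g$ with values in a Banach space, on an interval of length at least one,
\begin{equation}\label{LK}
\sup\|g^{(j)}\|\lesssim\lambda^j\sup\|g\|+\lambda^{j-n}\sup\|g^{(n)}\|,\qquad0\le j\le n,\quad\lambda\ge1 .
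\end{equation}

\section{Non-resonance of the frequencies}

Let $c_0=(a_0/\mu)^{1/2}$ be the torsional speed at rest, and let
\[
\omega_*=\pi\Big(\int_{-1}^1\frac{dx}{c_0}\Big)^{-1}
\]
be the frequency of a ray bouncing between the endpoints. For a finitely supported $l\in\Z^{\mathcal A}$ we set $|l|=\sum|l_\alpha|$, and we let $N(l)$ be one plus the largest index $j$ in the support of $l$.

\begin{proposition}\label{NR}
For almost every $p$ and every $R$ there are $\gamma,\tau>0$ such that
\begin{equation}\label{nr}
|l\cdot\omega+l_0\,\omega_*|\ge\gamma N(l)^{-\tau}\qquad\text{for all }0<|l|\le R,\ l_0\in\Z .
\end{equation}
\end{proposition}

In this section we let $p$ vary in the convex set $\mathcal P=\{b,k,\sigma>0;\ h,\kappa,m\ge0\}$. The coefficients of $\cL$ are even in $x$ and analytic in $(x,p)$.

\begin{lemma}\label{asym}
Let $d=2$ for the longitudinal modes and $d=1$ for the torsional ones. For each of the two types and each parity of $j$ there are analytic functions $\mathsf c_i$ on $\mathcal P$ such that
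\[
\omega_j(p)\sim\sum_{i\ge0}\mathsf c_i(p)\,j^{d-i}\qquad(j\to\infty),
\]
with $\mathsf c_0>0$, and $\mathsf c_0=\omega_*$ in the torsional case. Locally uniformly in $p$, the large eigenvalues of each type are simple, and the expansion holds together with all its $p$-derivatives.
\end{lemma}

\begin{proof}
Write the eigenvalue as $\lambda^{2d}$. Let $X(x)=\int_0^x(\rho/b)^{1/4}$ or $X(x)=\int_0^xc_0^{-1}$, respectively, and $X_1=X(1)$. For $\kappa=0$, the classical asymptotics for regular boundary value problems \cite[\S4]{Na} give
\begin{equation}\label{rough}
\lambda_j=\frac{\pi j}{2X_1}+O(1/j),
\end{equation}
locally uniformly in $p$. The numbering is fixed by deformation to the constant coefficient case $h=m=0$. The nonlocal term is a bounded perturbation and moves each eigenvalue by $O(1)$. So \eqref{rough} holds for all $\kappa$, and it remains to construct quasimodes.

All the series below are formal series in $1/\lambda$ with coefficients analytic in $(x,p)$. The local equation has a WKB solution $e^{\ii\lambda X}A$, with $A$ of positive leading term and $A(-x)=\overline{A(x)}$. For $d=2$ it also has a boundary layer solution $B=e^{\lambda(X-X_1)}\tilde A$, with $\tilde A$ of positive leading term. The local equation with source $f$ has a non-oscillating even solution $v=O(\lambda^{-2d})$, given by the Neumann series. We look for an even quasimode
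\[
e=\operatorname{Re}(e^{\ii\lambda X}A)+t_1\big(B(x)+B(-x)\big)+t_2\,v,
\]
with $t_1=0$ if $d=1$. The conditions are $t_2=-\kappa\la f,e\ra$, $e(1)=0$ and, if $d=2$, $e''(1)=0$. Integrations by parts expand $\la f,e^{\ii\lambda X}A\ra$ and $\la f,B\ra$ in series of order $1/\lambda$, multiplied by $e^{\pm\ii\lambda X_1}$ in the first case. Up to positive factors and terms $O(1/\lambda)$, the boundary conditions read $\pm A(1)\cos\lambda X_1+t_1\tilde A(1)=0$. Eliminating $t_1$ and $t_2$ leaves one equation,
\[
(1+O(1/\lambda))\cos\lambda X_1+O(1/\lambda)\sin\lambda X_1=0,
\]
whose coefficients are again formal series. For $j$ odd it has a solution $\lambda=\pi j/(2X_1)+\dots$, which is a series in $1/j$ with analytic coefficients. Odd quasimodes are built in the same way, with $t_2=0$, and correspond to $j$ even.

Truncate the series and correct the boundary values by a small polynomial. For any $I$ we get $e$ in the domain of $\cL$ with $\|e\|_\cH\asymp1$ and $\|(\cL-\lambda^{2d})e\|_\cH=O(j^{-I})$. The spectral theorem and \eqref{rough} give the expansion.

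Finally, the quadratic forms depend analytically on $p$ and have a fixed domain, and the relative spectral gaps are $\gtrsim1/j$. By \cite[Ch.~VII]{K1}, $\omega_j$ is holomorphic and $O(j^d)$ on complex balls of radius $\asymp1/j$. Thus each $p$-derivative of the remainder grows at most like a power of $j$ which does not depend on $I$. Since $I$ is arbitrary, interpolation gives the differentiated expansions.
\end{proof}

For $\kappa=0$ all the eigenvalues of each type are simple, hence analytic in the other parameters. This is clear for $\theta$. For $y$, a multiple eigenvalue would give an eigenfunction with $e=e'=e''=0$ and $e'''>0$ at $x=-1$. The vector $(e,e',e'',be'''-h\xi^{-2}e')$ solves a first order system with nonnegative coefficients, so $e(1)>0$, which is impossible.

By Rellich's theorem \cite[Ch.~VII]{K1}, the eigenvalues are given by branches which are analytic in $\kappa$ when the other parameters are fixed. Two branches of the same type are distinct at $\kappa=0$, so they meet on a discrete set. Therefore the set $\mathcal S\subset(0,\infty)^6$ where the eigenvalues of each type are simple has full measure. It is open by Lemma \ref{asym}.

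For a function $F$ of $p$, let $\mathcal DF=\pa_hF|_{h=\kappa=m=0}$, which is a function of $(b,k,\sigma)$. At $h=\kappa=m=0$ the eigenfunctions are multiples of $\sin(\pi j(x+1)/2)$, and $\xi^{-2}=g_\sigma(x):=(1+\sigma^2x^2)^{-1}$. First order perturbation theory gives
\begin{equation}\label{Dom}
\mathcal D\omega_{y,j}=\frac{A_0+A_j}{4\sqrt b},\qquad
\mathcal D\omega_{\theta,j}=\frac{\sqrt3\,\pi j\,(A_0+A_j)}{8\sqrt k},\qquad
A_j(\sigma):=\int_{-1}^1g_\sigma\cos(\pi j(x+1))\,dx .
\end{equation}
Integrating by parts,
\begin{equation}\label{Aj}
A_j\sim2\sum_{i\ge1}(-1)^{i-1}(\pi j)^{-2i}B_i,\qquad B_i(\sigma):=g_\sigma^{(2i-1)}(1).
\end{equation}
The functions $A_j$ ($j\ge0$) and $B_i$ ($i\ge1$) are linearly independent. Indeed, a linear relation gives an even distribution supported in $[-1,1]$ which annihilates every $g_\sigma$. Expanding in $\sigma$, it annihilates all the monomials $x^{2i}$, so it is zero. Both its part made of cosines and its part supported at $\pm1$ must then vanish.

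Let $\mathcal C$ be the linear span of all the coefficients $\mathsf c_i$ of Lemma \ref{asym}. By \eqref{Dom}--\eqref{Aj}, $\mathcal D$ maps $\mathcal C$ into the span of the products of $A_0,B_1,B_2,\dots$ with $b^{-1/2}$ and $k^{-1/2}$.

\begin{lemma}\label{indep}
If $p_0\in\mathcal S$ and $l\ne0$, then $l\cdot\omega$ does not coincide near $p_0$ with an element of $\mathcal C$.
\end{lemma}

\begin{proof}
Suppose that $l\cdot\omega=G\in\mathcal C$ near $p_0$. Fix the parameters $p'$ other than $\kappa$, and continue this identity to $\kappa=0$ along the analytic branches. We get $l'\cdot\omega(p',0)=G(p',0)$, where $l'\ne0$ is a rearrangement of $l$ which may depend on $p'$. There are countably many rearrangements, so one of them occurs on a set of $p'$ of positive measure. By analyticity the corresponding identity holds on all of $\mathcal P\cap\{\kappa=0\}$. Now apply $\mathcal D$. The left hand side contains some $A_j$ with $j\ge1$ and the right hand side does not, a contradiction.
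\end{proof}

\begin{proof}[Proof of Proposition \ref{NR}]
Fix $R$ and write $F_{l,l_0}=l\cdot\omega+l_0\omega_*$.

\emph{Step 1.} We claim that for every $p_0\in\mathcal S$ there is $Q\in\N$ such that
\begin{equation}\label{trans}
\max_{|\mathbf a|\le Q}|\pa_p^{\mathbf a}F_{l,l_0}(p_0)|\ge N(l)^{-Q}\qquad\text{for all }0<|l|\le R,\ l_0\in\Z .
\end{equation}
Otherwise, for each $Q$ choose a pair $(l,l_0)$ which violates \eqref{trans}. Along a subsequence $l=l^{\rm lo}+l^{\rm hi}$, where $l^{\rm lo}$ is fixed and the smallest index $J$ in the support of $l^{\rm hi}$ tends to infinity. We set $J=\infty$ if $l^{\rm hi}=0$.

Let $I=3R$, and let $\mathcal C_I$ be the span of the $\mathsf c_i$ with $i\le I+2$. Replace each frequency occurring in $l^{\rm hi}$ by its expansion up to $i=I+2$. This gives
\[
F_{l,l_0}=l^{\rm lo}\cdot\omega+G_Q+O(J^{-I}),\qquad G_Q\in\mathcal C_I,
\]
where the error is $O(J^{-I})$ together with each of its derivatives. The space $\mathcal C_I+\R\,l^{\rm lo}\cdot\omega$ is a finite dimensional space of analytic germs at $p_0$. So the jet at $p_0$ of some fixed order defines a norm on it, and in this norm
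\[
\|l^{\rm lo}\cdot\omega+G_Q\|\lesssim N(l)^{-Q}+J^{-I}\to0 .
\]
Hence $l^{\rm lo}\cdot\omega\in\mathcal C_I$, and $l^{\rm lo}=0$ by Lemma \ref{indep}. Then $N(l)\ge J$ and $\|G_Q\|\lesssim J^{-I}$.

The elements of $\mathcal C_I$ are determined by their germs, so $\mathcal D$ is a bounded linear map for this norm. By \eqref{Dom}--\eqref{Aj}, the coefficients of $B_i/\sqrt b$ and $B_i/\sqrt k$ in $\mathcal DG_Q$ yield
\[
\sum_jl_{y,j}\,j^{-2i}=O(J^{-I}),\qquad\sum_jj\,l_{\theta,j}\,j^{-2i}=O(J^{-I}),\qquad1\le i\le R .
\]
Consider a sum in which the index $J$ occurs. Let $\mathsf P(X)=X\prod_j(X-j^{-2})$, where $j$ runs over the other indices of that sum. This polynomial has degree at most $R$, bounded coefficients and no constant term. Combining the relations above with its coefficients gives $|\mathsf P(J^{-2})|\lesssim J^{-I}$. But $J^{-2}-j^{-2}\gtrsim J^{-3}$ for $j>J$, so $\mathsf P(J^{-2})\gtrsim J^{1-3R}$. This contradiction proves the claim.

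\emph{Step 2.} Let $\mathcal B\subset\mathcal S$ be a compact ball, and let $\mathcal B_Q$ be the set of its points where \eqref{trans} holds. Fix $l$ and put $N=N(l)$. Only $|l_0|\lesssim N^2$ matters, since otherwise $|F_{l,l_0}|\ge1$. For such $l_0$, all the derivatives of $F=F_{l,l_0}$ are $O(N^2)$ near $\mathcal B$.

Cover $\mathcal B_Q$ by $O(N^{6(Q+2)})$ balls of radius $cN^{-Q-2}$, with centres in $\mathcal B_Q$. On each of them, a fixed directional derivative of $F$ of order $i\le Q$ is $\gtrsim N^{-Q}$ in modulus. Recall that if $|g^{(i)}|\ge\lambda$ on an interval and $i\ge1$, then $\{|g|\le\eta\}$ has measure $\lesssim(\eta/\lambda)^{1/i}$. For $\tau\ge Q$ and $\gamma$ small we obtain
\[
\operatorname{meas}\{p\in\mathcal B_Q:|F|<\gamma N^{-\tau}\}\lesssim N^{6(Q+2)}(\gamma N^{Q-\tau})^{1/Q}.
\]
There are $O(N^{R+2})$ pairs $(l,l_0)$ for each $N$. If $\tau$ is large, the sum of all these measures is $O(\gamma^{1/Q})$. So almost every point of $\mathcal B_Q$ satisfies \eqref{nr} for some $\gamma$. We conclude by taking countable unions over $Q$, $\mathcal B$ and $R$.
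\end{proof}

\section{Normal form in the energy space}\label{sec:nf}

From now on $p$ satisfies Proposition \ref{NR}. We fix integers $r\ge1$, $n\ge5$ and set
\begin{equation}\label{const}
K=4r+1,\qquad R=4n(5r+3)+4,\qquad\Lambda=\e^{-\delta},\qquad\Lambda_\infty=\e^{-R}.
\end{equation}

\noindent\textbf{Notation.} We write $A\preceq B$ if $A\le\Lambda^CB$ for all small $\e$, with an exponent $C$ which depends only on $p,r,n$. The smallness of $\e$ may depend on $\delta$ and $s$. For instance $\log\Lambda_\infty\preceq1$. Only finitely many exponents $C$ occur below. We first choose $\delta>0$ so that $\Lambda^C\le\e^{-1/4}$ for all of them, then $s\ge\max(R/\delta,n+2)$, and finally $\e_0$.

\medskip
We use the complex coordinates and the norms
\[
u_\alpha=\frac{\omega_\alpha(U,e_\alpha)_\cH-\ii(U_t,e_\alpha)_\cH}{\sqrt{2\omega_\alpha}},\qquad
\|u\|_\varrho^2=\sum_\alpha\omega_\alpha^{2\varrho}|u_\alpha|^2,\qquad\|u\|:=\|u\|_{1/2}.
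\]
Thus $E_\alpha=\omega_\alpha|u_\alpha|^2$ and $|U|_j\asymp\sum_{i\le j}\|\pa_t^iu\|$. Equation \eqref{abs} becomes $\dot u=\ii\pa_{\bar u}\mathsf H$, with $\mathsf H=\|u\|^2+P$. We set $\Omega=\operatorname{diag}(\omega_\alpha)$.

Let $\Pi$ project on the modes with $\omega_\alpha\le\Lambda_\infty$. We write a point of the range of $\Pi$ as $v=(z,\zeta)$. Here $z$ collects the \emph{low} modes, $\omega_\alpha\le\Lambda$, and $\zeta$ collects the remaining \emph{high} modes. By Lemma \ref{asym} there are $O(\Lambda)$ low modes. Holomorphic functions are understood as functions of the independent variables $v,\bar v$. The reflection $\iota:\theta\mapsto-\theta$ leaves $\mathsf H$ invariant.

\begin{lemma}\label{nf}
On the range of $\Pi$ there is a real symplectic map $\Phi$, commuting with $\iota$, with the following properties. The maps $\Phi^{\pm1}$ are holomorphic on a ball $\|v\|<\varrho_0$ with $1\preceq\varrho_0$, where they satisfy $\|\Phi^{\pm1}(v)\|\le2\|v\|$ and $\|\Phi^{\pm1}(v)-v\|\preceq\|v\|^2$. Moreover
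\[
\mathsf H\circ\Phi=\|v\|^2+\mathsf Z+\mathsf N_2+\mathsf N_3+\mathsf R,
\]
where $\mathsf Z$ is a real polynomial in the actions $I_\alpha=|z_\alpha|^2$, the polynomial $\mathsf N_2$ is linear in $\zeta$ and linear in $\bar\zeta$, and on the same ball
\[
|\mathsf Z|\preceq\|z\|^4,\qquad|\mathsf N_2|\preceq\|z\|\|\zeta\|^2,\qquad
|\mathsf N_3|\preceq\|\zeta\|^3,\qquad|\mathsf R|\preceq\|v\|^{R+1}.
\]
\end{lemma}

\begin{proof}
We normalize the terms of degree $d=3,\dots,R$ in turn. At each step the current Hamiltonian is holomorphic and bounded on a ball of radius $\Lambda^{-C}$. By Cauchy's estimates, its part $\mathsf F$ of degree $d$ satisfies $|\mathsf F|\preceq\|v\|^d$. The same holds for each component of $\mathsf F$ of given degrees in $\zeta$ and $\bar\zeta$.

We put the component of bidegree $(1,1)$ in $\mathsf N_2$, the components of total degree at least three in $(\zeta,\bar\zeta)$ in $\mathsf N_3$, and the monomials in the actions in $\mathsf Z$. What remains is a sum of $\preceq1$ terms of the form
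\[
z^{\mathbf a}\bar z^{\mathbf b}\ \ (\mathbf a\ne\mathbf b),\qquad
z^{\mathbf a}\bar z^{\mathbf b}\sum_\alpha F_\alpha\zeta_\alpha,\qquad
z^{\mathbf a}\bar z^{\mathbf b}\sum_{\alpha,\beta}\sqrt{\omega_\alpha\omega_\beta}\,B_{\alpha\beta}\zeta_\alpha\zeta_\beta,
\]
and of their conjugates. The coefficients of the terms of the first kind are $\preceq1$. Also $\|(F_\alpha)\|_{-1/2}\preceq1$, and the symmetric matrix $B$ has norm $\preceq1$ on $\ell^2$.

Let $\nu=(\mathbf a-\mathbf b)\cdot\omega$, so that $|\nu|\le R\Lambda$. Up to a factor $\pm\ii$, the generating function $\mathsf G$ which removes these terms is obtained by dividing them by $\nu$, $\nu+\omega_\alpha$ and $\nu+\omega_\alpha+\omega_\beta$, respectively. Each divisor has the form $l\cdot\omega$ with $0<|l|\le R$. If all the frequencies involved are at most $2R\Lambda$, its inverse is $\preceq1$ by \eqref{nr}. Otherwise the divisor is at least half of the largest frequency.

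We claim that the Hamiltonian vector field of $\mathsf G$ satisfies
\begin{equation}\label{XG}
\|X_{\mathsf G}(v)\|\preceq\|v\|^{d-1}.
\end{equation}
For the first two kinds of terms this follows from $1\preceq|\nu|$ and $\omega_\alpha\preceq|\nu+\omega_\alpha|$. For the third kind we must bound on $\ell^2$ the matrix with entries
\[
\frac{\omega_\alpha B_{\alpha\beta}}{\nu+\omega_\alpha+\omega_\beta}.
\]
Split the high modes into the groups $\{\omega_\alpha\le2R\Lambda\}$ and $\{2^iR\Lambda<\omega_\alpha\le2^{i+1}R\Lambda\}$, $i\ge1$. The block in which both indices belong to the first group has $\preceq1$ entries, each of size $\preceq1$. In any other block, one of the two indices has frequency greater than some $\lambda\ge2R\Lambda$, and both have frequency at most $2\lambda$. That block equals
\[
\Omega\int_0^\infty e^{-t\nu}e^{-t\Omega}Be^{-t\Omega}\,dt,
\]
whose norm is at most $2\lambda\|B\|\int_0^\infty e^{-t\lambda/2}dt=4\|B\|$. There are $O(\log^2\Lambda_\infty)\preceq1$ blocks. This bounds the $\zeta$-components of $X_{\mathsf G}$, and $\mathsf G$ itself. The $z$-components follow, because all the norms $\|z\|_\varrho$ with $|\varrho|\le1/2$ are equivalent up to a factor $\preceq1$.

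By \eqref{XG}, the time $\pm1$ flows of $\mathsf G$ are holomorphic on a ball of radius $\Lambda^{-C}$, and differ from the identity by $\preceq\|v\|^2$. Composition with the time one flow normalizes degree $d$ and does not change the lower degrees. The function $\mathsf G$ is real and invariant under $\iota$. We take for $\Phi$ the composition of these flows. The bound on $\mathsf R$ follows from Cauchy's estimates.
\end{proof}

Now let $U$ be the solution with $|U(0)|_s\le\e$. We assume that it exists on $[0,T]$, where $1\le T\le\e^{-r}$, and that on this interval
\begin{equation}\label{boot}
|U(t)|_{n-1}\le1,\qquad|U(t)|_n\le\e^{-K}.
\end{equation}

\begin{proposition}\label{approx}
Assume \eqref{boot}. There are frequencies $\varpi_\alpha$, indexed by the low modes, and a function $u_*(t)=\sum_{|l|\le R}\hat u_l\,e^{\ii(l\cdot\varpi)t}$, both depending only on the initial datum, such that $|\varpi_\alpha-\omega_\alpha|\preceq\e^2$, $\sum_l\|\hat u_l\|\preceq\e$, and
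\begin{equation}\label{close}
\|\pa_t^j(u-u_*)(t)\|\lesssim\e^{r+2},\qquad0\le j\le n-1,\quad t\in[0,T].
\end{equation}
Moreover $|U(t)|_{n-1}\lesssim\e$, and items {\rm(ii)} and {\rm(iii)} of Theorem \ref{main} hold on $[0,T]$.
\end{proposition}

\begin{proof}
\emph{Step 1: the equations in the new variables.} By Proposition \ref{lwp}, $\|u(t)\|\lesssim\e$. By Lemma \ref{elliptic} and \eqref{boot}, $\cT(U,U,\cdot)$ is bounded in $\cH$. Hence so are $\cL U$ and $\cL^{1/2}U_t$, and
\begin{equation}\label{tail}
\|u-\Pi u\|\lesssim\Lambda_\infty^{-1}=\e^R .
\end{equation}
Therefore $\Pi u$ solves Hamilton's equations for $\mathsf H+\mathsf L_t$ on the range of $\Pi$. Here $\mathsf L_t$ is the real linear form $\frac12\cT(U,U,\cdot)-\frac12\cT(\Pi U,\Pi U,\cdot)$, whose norm on the energy space is $\lesssim\e^R$. The curve $v=(z,\zeta)=\Phi^{-1}(\Pi u)$ solves Hamilton's equations for $\mathsf H\circ\Phi+\mathsf L_t\circ\Phi$. The functions $\|v\|^2$, $\mathsf Z$ and $\mathsf N_2$ are invariant under $\zeta\mapsto e^{\ii\vartheta}\zeta$, so they commute with $\|\zeta\|_0^2$. Lemma \ref{nf} and Cauchy's estimates give
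\begin{gather}
\Big|\frac d{dt}\|\zeta\|_0^2\Big|\preceq\|\zeta\|^3+\e^R,\label{act}\\
\|\dot z-\ii(\omega+\pa_I\mathsf Z)z\|\preceq\|\zeta\|^2+\e^R,\label{low}\\
\|\dot\zeta-\ii\Omega\zeta\|_{-1/2}\preceq\e\|\zeta\|+\e^R.\notag
\end{gather}
Since $\|\Omega\zeta\|_{-1/2}=\|\zeta\|$, the last estimate implies
\begin{equation}\label{ell}
\|\zeta\|\le2\|\dot\zeta\|_{-1/2}+\e^{R-1}.
\end{equation}

\emph{Step 2: the high modes are initially negligible.} On $[0,1]$ we have $\|\pa_t^ju\|\lesssim\e$ for $j\le s$. Also $\|d^i\Phi^{-1}\|\lesssim\varrho_0^{1-i}$ at these points, and $\e\ll\varrho_0$. The chain rule gives $\|\pa_t^s\zeta\|\lesssim\e$ on $[0,1]$. Let $A=\sup_{[0,1]}\|\zeta\|$. We use \eqref{ell}, the inequality $\|\dot\zeta\|_{-1/2}\le\Lambda^{-1}\|\dot\zeta\|$, and \eqref{LK} with $\lambda$ a small multiple of $\Lambda$. This gives $A\le A/2+C\Lambda^{-s}+\e^{R-1}$. Since $\delta s\ge R$, we get $A\lesssim\e^{R-1}$.

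\emph{Step 3: they remain negligible.} For $1\le T'\le T$ let $M(T')=\sup_{[0,T']}\|\zeta\|_0$. As $n\ge5$, \eqref{boot} and the chain rule give $\|\pa_t^4\zeta\|_0\preceq1$. We apply \eqref{LK} in the norm $\|\cdot\|_0$, and then \eqref{ell}, to find
\[
\sup_{[0,T']}\|\zeta\|\preceq M(T')^{3/4}+\e^{R-1}.
\]
If $M(T')\le\e^{R/3}$, then \eqref{act} and Step 2 imply $M(T')^2\preceq\e^{2R-2}+\e^{3R/4-r}$. Since $R>12(r+1)$, this gives $M(T')\le\frac12\e^{R/3}$. By continuity, $M(T)\le\e^{R/3}$ and $\|\zeta\|\preceq\e^{R/4}$ on $[0,T]$.

\emph{Step 4: the quasi-periodic motion.} Set $\varpi=\omega+\pa_I\mathsf Z(I(0))$ and $z_*(t)=e^{\ii\varpi t}z(0)$. By \eqref{low}, $|I_\alpha(t)-I_\alpha(0)|\preceq\e^{R/2}T$, and then $\|z-z_*\|\preceq\e^{R/2}T^2\le\e^{R/4}$. Thus
\begin{equation}\label{vz}
\|v(t)-(z_*(t),0)\|\preceq\e^{R/4}.
\end{equation}
Let $u_*$ be the Taylor polynomial of degree $R$ of $\Phi$, evaluated at $(z_*,0)$. It has the stated form. By \eqref{tail} and \eqref{vz}, $\|u-u_*\|\le\e^{R/4-1}$. By \eqref{boot}, $\|\pa_t^n(u-u_*)\|\lesssim\e^{-K}$. So \eqref{LK} bounds the derivatives of order $j\le n-1$ by $C\e^{(R/4-1)/n-K}=C\e^{r+2}$. This is \eqref{close}.

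\emph{Step 5: consequences.} The equation gives $\|\pa_t^j(\dot u-\ii\Omega u)(0)\|_{-1/2}\lesssim\e^2$ for $j\le n$. Let $u^{\rm low}$ be the low part of $u$. We deduce, for $j\le n$,
\[
\|\Omega^ju^{\rm low}(0)\|\lesssim\|\pa_t^ju(0)\|+\Lambda^j\e^2\lesssim\e .
\]
Moreover $\|z(0)-u^{\rm low}(0)\|\preceq\e^2$ and $\|\pa_t^j(u_*-(z_*,0))\|\preceq\e^2$. Hence $\|\pa_t^ju_*\|\lesssim\e$, and \eqref{close} gives $|U|_{n-1}\lesssim\e$.

Next, $\|u(t)-(z_*(t),0)\|\preceq\e^2$, and the moduli of the components of $z_*$ are constant. So $\sum_\alpha|E_\alpha(t)-E_\alpha(0)|\preceq\e^3$, which gives (ii).

Finally let $\Pi_\theta$ project on the torsional modes. Since $\Phi$ commutes with $\iota$, the quantity $\Pi_\theta(\Phi(v)-v)$ vanishes when $\Pi_\theta v=0$. Hence $\|\Pi_\theta(\Phi(v)-v)\|\preceq\e\|\Pi_\theta v\|$. Together with \eqref{tail} and \eqref{vz} this gives
\[
\big|\,\|\Pi_\theta u(t)\|-\|\Pi_\theta u(0)\|\,\big|\preceq\e\|\Pi_\theta u(0)\|+\e^{R/4},
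\]
which implies (iii).
\end{proof}

\section{Modified energy}\label{sec:energy}

It remains to improve the second bound in \eqref{boot}. Identity \eqref{dE} alone allows growth like $e^{C\e t}$. We cancel the term responsible for this growth by weighting differently the waves which travel to the left and to the right. Let
\[
c=(a/\mu)^{1/2},\qquad\chi=a_t/a=2c_t/c .
\]

\subsection{The energy inequality}

\begin{proposition}\label{energy}
There is $\eta>0$ with the following property. Let $U$ be a solution of order $n+2$ on $[0,T]$, with $|U|_0\le\eta$ and $|U|_{n-1}\le1$. Let $\varphi_\pm(t,x)$ be $C^1$ functions with $\varphi_+=\varphi_-$ at $x=\pm1$, such that $|\varphi_\pm-1|\le\eta$, $|\nabla_{t,x}\varphi_\pm|\le1$, and
\begin{equation}\label{transport}
\mathcal R_\pm:=\pa_t\varphi_\pm\mp c\,\pa_x\varphi_\pm+(n+\tfrac12)\chi\,\varphi_\pm
\quad\text{satisfies}\quad|\mathcal R_\pm|\le1/T .
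\end{equation}
Then $|U(t)|_n\lesssim1+|U(0)|_n+t^4$ on $[0,T]$, with a constant independent of $T$.
\end{proposition}

\begin{proof}
Let $W=(Y,\Theta)=\pa_t^nU$ and $\cN=1+|U|_n$. In identities between functions of $x$, the symbol $O(\cN^\vartheta)$ refers to the $L^2$ norm unless otherwise stated. By Lemma \ref{elliptic} at level $n-1$, the following quantities are $\lesssim1$:
\[
\|\pa_t^jy\|_{H^2},\ \|\pa_t^ja\|_{H^1},\ \|\pa_t^j\theta\|_{H^1}\ \ (j\le n-1),\qquad
\|\pa_t^j\theta\|_{H^2}\ \ (j\le n-2),\qquad\|a\|_{H^2},\ \|W\|_\cH .
\]
By the Gagliardo--Nirenberg inequalities, $\|Y_x\|_{L^\infty}\lesssim\cN^{3/4}$ and $\|\Theta\|_{L^\infty}\lesssim\cN^{1/2}$.

\emph{Step 1: the top order term.} In \eqref{dE} with $j=n$, the summands with $i\le n-2$ are $O(\cN)$. Thus $\dot\cE_n=(n+\frac12)\cT(U_t,W,W)+O(\cN)$. Every term of $\cT(U_t,W,W)$ other than $\int a_t\Theta_x^2$ contains a factor $Y_x$, $\la f,Y\ra$ or $\la f,\Theta\ra$. With $\Sigma=a\Theta_x$, we obtain
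\begin{equation}\label{top}
\dot\cE_n=(n+\tfrac12)\int\chi\,\Sigma^2/a+O(\cN^{7/4}).
\end{equation}

\emph{Step 2: decoupling the wave equation.} Differentiating the torsional equation $n-1$ times gives $(a\,\pa_t^{n-1}\theta_x)_x=\mu\Theta_t+O(1)$. In particular $\|\pa_t^{n-1}\theta_x\|_{L^\infty}\lesssim\cN^{1/2}$, and
\[
(a_t\,\pa_t^{n-1}\theta_x)_x=\chi\mu\Theta_t+O(\cN^{1/2}).
\]
We now differentiate both equations $n$ times. In the nonlocal terms we use $\la w,y_x\Theta_x\ra=-\la(wy_x)_x,\Theta\ra=O(1)$, and likewise $\la w,\theta_x\Theta_x\ra=O(1)$. With $g=q\theta_x+\kappa\la f,\theta\ra w$, the result is
\begin{align}
\mu\Theta_{tt}-\Sigma_x&=n\chi\mu\Theta_t+gY_{xx}+O(\cN^{3/4}),\label{Th}\\
\rho Y_{tt}+bY_{xxxx}&=\pa_x\big(g\Theta_x+O(\cN^{3/4})\big)+O(\cN^{3/4}).\label{Y}
\end{align}
Note that $g$ and $g_t$ are bounded in $H^1$. The coupling term $gY_{xx}$ in \eqref{Th} is of top order, but it is a time derivative up to lower order terms. To see this, let $\Delta^{-1}$ be the inverse of $\pa_x^2$ with Dirichlet conditions, and set $S=b^{-1}\Delta^{-1}(\rho Y_t)$. We have
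\[
\Delta^{-1}\pa_x(g\Theta_x)=g\Theta-\Delta^{-1}\pa_x(g_x\Theta)=O(1).
\]
Since $Y_{xx}=0$ at $x=\pm1$, applying $\Delta^{-1}$ to \eqref{Y} gives
\[
Y_{xx}=-S_t+O(\cN^{3/4}).
\]
In the same way, the beam equation differentiated $n-1$ times gives $S=-\pa_t^{n-1}y_{xx}+O(1)=O(1)$. As $\|S\|_{H^2}\lesssim\cN$, we get $\|S\|_{H^1}\lesssim\cN^{1/2}$. Therefore the corrected velocity $\Psi=\Theta_t+gS/\mu$ satisfies
\begin{equation}\label{first}
\mu\Psi_t=\Sigma_x+n\chi\mu\Psi+O(\cN^{3/4}),\qquad
\Sigma_t=a\Psi_x+\chi\Sigma+O(\cN^{1/2}),\qquad\Psi|_{x=\pm1}=0 .
\end{equation}

\emph{Step 3: the weights.} Define
\[
D_\pm=\tfrac12\big(\sqrt\mu\,\Psi\pm\Sigma/\sqrt a\big)^2,\qquad
D_0=\tfrac12\big(\mu\Psi^2-\Sigma^2/a\big),\qquad Z=\sqrt{a\mu}.
\]
Then $\Sigma^2/a=\frac12(D_++D_-)-D_0$, and $D_+=D_-$ at $x=\pm1$. A direct computation from \eqref{first} gives, with an error in $L^1$,
\begin{equation}\label{Dpm}
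\pa_tD_\pm=\pm\pa_x(cD_\pm)+(n+\tfrac12)\chi D_\pm
+\Big((n-\tfrac12)\chi\mp c\frac{Z_x}Z\Big)D_0+O(\cN^{7/4}).
\end{equation}
Multiply \eqref{Dpm} by $\frac12(\varphi_\pm-1)$, sum over the two signs and integrate. The boundary terms cancel, because $\varphi_+=\varphi_-$ and $D_+=D_-$ at the endpoints. Adding \eqref{top},
\[
\frac d{dt}\Big(\cE_n+\frac12\sum_\pm\int(\varphi_\pm-1)D_\pm\Big)
=\frac12\sum_\pm\int\mathcal R_\pm D_\pm+\int\gamma D_0+O(\cN^{7/4}),
\]
where
\[
\gamma=-(n+\tfrac12)\chi+\frac12\sum_\pm(\varphi_\pm-1)\Big((n-\tfrac12)\chi\mp c\frac{Z_x}Z\Big).
\]
The function $\gamma$ is bounded, and $\gamma_t,\gamma_x$ are bounded in $L^2$. Using \eqref{first} and $\|\Theta\|_{L^\infty}\lesssim\cN^{1/2}$, an integration by parts gives
\[
\frac d{dt}\int\gamma\mu\Psi\Theta=2\int\gamma D_0+O(\cN^{7/4}),\qquad\int\gamma\mu\Psi\Theta=O(\cN).
\]
We can now define the modified energy
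\[
\widetilde\cE=C_0+\cE_n+\frac12\sum_\pm\int(\varphi_\pm-1)D_\pm-\frac12\int\gamma\mu\Psi\Theta .
\]
If $\eta$ is small and $C_0$ is large, then $\widetilde\cE\asymp\cN^2$. We have shown that $\frac d{dt}\widetilde\cE\lesssim T^{-1}\widetilde\cE+\widetilde\cE^{\,7/8}$. Gronwall's lemma for $\widetilde\cE^{\,1/8}$ gives $\widetilde\cE(t)^{1/8}\lesssim\widetilde\cE(0)^{1/8}+t$, which is the claim.
\end{proof}

\subsection{Construction of the weights}

\begin{lemma}\label{weights}
Assume \eqref{boot}. For $\e$ small there are functions $\varphi_\pm$ on $[0,T]\times[-1,1]$ which satisfy the hypotheses of Proposition \ref{energy}.
\end{lemma}

\begin{proof}
We look for $\varphi_\pm=\psi_\pm^{-(2n+1)}$. Since $\chi=2c_t/c$,
\[
\mathcal R_\pm=-(2n+1)\,c\,\psi_\pm^{-(2n+2)}\big(\pa_t(\psi_\pm/c)\mp\pa_x\psi_\pm\big).
\]
So we must solve approximately the conservation laws $\pa_t(\psi_\pm/c)=\pm\pa_x\psi_\pm$, with $\psi_+=\psi_-$ at the endpoints.

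Let $U_*$ be the displacement associated with $u_*$. The function $a-a_0$ is linear in $U$ and bounded from $\cV$ to $C^0$. Let $a_*$ be its value on $U_*$, and set
\[
d_*=\frac1{c_0}\sum_{i=1}^{r+1}\binom{-1/2}{i}\Big(\frac{a_*}{a_0}\Big)^i .
\]
This is a trigonometric polynomial in $\varpi t$, of degree at most $(r+1)R$. The sum of the $C^0$ norms of its coefficients is $\preceq\e$. By \eqref{close},
\begin{equation}\label{cstar}
1/c=1/c_0+d_*+O(\e^{r+1})\quad\text{in }C^0,\text{ together with the first time derivative.}
\end{equation}

Set $\psi^{(0)}_\pm=1$. For $0\le i\le r$, define $\psi^{(i+1)}_\pm$ as the trigonometric polynomials, with no term $l=0$, which solve
\[
\pa_t\psi^{(i+1)}_\pm/c_0\mp\pa_x\psi^{(i+1)}_\pm=-\pa_t\big(d_*\psi^{(i)}_\pm\big),\qquad
\psi^{(i+1)}_+=\psi^{(i+1)}_-\ \text{ at }x=\pm1 .
\]
The right hand side is a time derivative, so it has no term $l=0$. For $l\ne0$ let $\nu=l\cdot\varpi$. The corresponding coefficients solve two scalar ODEs in $x$, whose homogeneous solutions are $\exp(\pm\ii\nu\int_{-1}^xc_0^{-1})$. The determinant of the boundary conditions has modulus $2|\sin(\pi\nu/\omega_*)|$. Here $|l|\le(r+1)^2R$ and $l$ is supported on the low modes. By \eqref{nr} and $|\varpi_\alpha-\omega_\alpha|\preceq\e^2$, we have $1\preceq|\sin(\pi\nu/\omega_*)|$. Also $|\nu|\lesssim\Lambda$. By variation of constants and induction, the functions $\psi^{(i)}_\pm$ are real and their $C^1$ norms are $\preceq\e^i$.

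Let $\psi_\pm=\sum_{i=0}^{r+1}\psi^{(i)}_\pm$. Then $\|\psi_\pm-1\|_{C^1}\preceq\e$, and
\[
\pa_t\big((1/c_0+d_*)\psi_\pm\big)\mp\pa_x\psi_\pm=\pa_t\big(d_*\psi^{(r+1)}_\pm\big),
\]
which is $\preceq\e^{r+2}$ in modulus. By \eqref{cstar}, $|\mathcal R_\pm|\lesssim\e^{r+1}$. This gives \eqref{transport}, since $T\le\e^{-r}$.
\end{proof}

\section{Long time dynamics}

\begin{proof}[\bf Proof of Theorem \ref{main}]
It suffices to prove the theorem with $n-1$ in place of $n$ in (i), for $n\ge5$. We choose $\delta$ and $s$ as in Section \ref{sec:nf}. We consider positive times; negative times are treated in the same way.

By Proposition \ref{lwp}, \eqref{boot} holds for $T=1$. Suppose that it holds for some $T\le\e^{-r}$. Proposition \ref{approx}, Lemma \ref{weights} and Proposition \ref{energy} give, on $[0,T]$,
\[
|U(t)|_{n-1}\lesssim\e,\qquad|U(t)|_n\lesssim\e^{-4r},
\]
with constants independent of $T$ and $\e$. Since $K=4r+1$, both bounds strictly improve \eqref{boot} when $\e$ is small. By Proposition \ref{lwp} the solution extends beyond $T$ as a solution of order $s$. Its norms $|U|_{n-1}$ and $|U|_n$ are continuous in time, because $s>n$. Hence \eqref{boot} holds with $T=\e^{-r}$. Items (i)--(iii) now follow from Proposition \ref{approx}, and (iv) follows from \eqref{close}.
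\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{resonant}]
Let $\alpha=(y,1)$ and $\beta=(\theta,2)$. We first find a hypersurface on which
\begin{equation}\label{res}
\omega_\alpha=2\omega_\beta,\qquad\cT_0:=\cT(e_\alpha,e_\beta,e_\beta)\ne0 .
\end{equation}
At $h=\kappa=0$, the frequency $\omega_\beta$ is proportional to $\sqrt k$ and $\omega_\alpha$ does not depend on $k$. By the implicit function theorem, $\omega_\alpha=2\omega_\beta$ defines an analytic graph $k=k(b,h,\kappa,\sigma,m)$ for small $h,\kappa\ge0$. At $h=\kappa=0$ the function $e_\alpha$ has constant sign and $e_\beta$ is odd. Since $f>0$ is even, for $h=0$ and small $\kappa>0$ we have
\[
\cT_0=\kappa\la f,e_\alpha\ra\la w,(e_\beta')^2\ra\ne0 .
\]
By continuity, \eqref{res} holds on an open piece of the graph where $h,\kappa>0$.

Put $\omega=\omega_\beta$ and $U^{\rm lin}=\cos(2\omega t+\vartheta)\,e_\alpha+\cos(\omega t)\,e_\beta$. Take the datum given by Remark \ref{data}. By Proposition \ref{lwp}, $|U|_s\lesssim\e$ for $0\le t\le c_s/\e$. The difference $D=U-\e U^{\rm lin}$ satisfies
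\[
\frac d{dt}\Big(\|D_t\|_\cH^2+\|D\|_\cV^2+\cT(U,U,D)\Big)=2\,\cT(U,U_t,D),
\]
so $|D(t)|_0\lesssim\e^2(1+t)$. Since $P$ is even in $\theta$,
\[
\dot E_\beta=-\tfrac12\cT(U,U,e_\beta)\,(U_t,e_\beta)_\cH
=\tfrac\omega2\,\cT_0\,\e^3\cos(2\omega t+\vartheta)\sin(2\omega t)+O\big(\e^4(1+t)\big).
\]
Choose $\vartheta=\pm\pi/2$ so that the first term has positive mean $c_1\e^3$. Then
\[
E_\beta(t)-E_\beta(0)\ge c_1\e^3t-C\e^3-C\e^4(1+t)^2 .
\]
At $t=c/\e$, with $c$ and then $\e$ small, the right hand side is at least $\frac12c_1c\,\e^2$. Moreover $E_{\rm tor}\ge E_\beta$, and $E_{\rm tor}(0)=E_\beta(0)+O(\e^4)=\frac12\omega^2\e^2+O(\e^3)$. So $E_{\rm tor}(c/\e)\ge(1+c_2c)E_{\rm tor}(0)$, with $c_2>0$ independent of $c$ and $\e$. Multiplying $U^{\rm lin}$ by a large constant multiplies $c_2$ by the same constant, so we may assume $c_2\ge1$. This concludes the proof.
\end{proof}

\end{document}
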